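\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[left=3.2cm,top=3.8cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Uniformly perfect measures improve $L^q$ dimension]{A short proof that uniformly perfect measures improve $L^q$ dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi and Shmerkin proved that convolution with a uniformly perfect measure on the line increases $L^q$ dimension by a definite amount, unless that dimension is already close to $1$. Their proof rests on an inverse theorem from additive combinatorics. We give a short direct proof, with an explicit gain, from one pointwise inequality and textbook Fourier analysis. The same inequality shows that uniformly perfect measures are $L^p$-improving. For Ahlfors regular measures, this answers a question recorded by Rossi and Shmerkin.
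\end{abstract}

\maketitle

\section{Introduction}

Convolution with a probability measure $\nu$ never makes a function rougher, and one would like to tell from the geometry of $\nu$ when it makes it strictly smoother. In the classical form of this question one asks whether $\nu$ is \emph{$L^p$-improving}, that is, whether $f\mapsto f*\nu$ is bounded from $L^2$ to $L^{q}$ for some $q>2$; see \cite{Christ,DHR}. Rossi and Shmerkin \cite{RS} studied the form in which smoothness is measured by $L^q$ dimension. The purpose of this note is to give a simple proof of their main theorem.

Write $\PP(\R)$ for the Borel probability measures on $\R$ with compact support, and $\DD_m$ for the partition of $\R$ into half-open dyadic intervals of length $2^{-m}$. To $\mu\in\PP(\R)$ we attach the probability densities $\mu_m=2^m\sum_{Q\in\DD_m}\mu(Q)\mathbf{1}_Q$. For $1<q<\infty$ and $q'=q/(q-1)$, the \emph{$L^q$ dimension} of $\mu$ is
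\begin{equation}\label{eq:dim}
D(\mu,q)=\liminf_{m\to\infty}\frac{-\log\sum_{Q\in\DD_m}\mu(Q)^q}{(q-1)m}
=1-\limsup_{m\to\infty}\frac{q'\log\|\mu_m\|_q}{m},
\end{equation}
with logarithms in base $2$.

Let $N>1$ and $\gamma>0$. A measure $\nu\in\PP(\R)$ with $\diam\spt\nu>0$ is \emph{$(N,\gamma)$-uniformly perfect} if
\begin{equation}\label{eq:perfect}
\nu(B(x,Nr))\ge 2^\gamma\nu(B(x,r))\quad\text{whenever }\spt\nu\not\subset B(x,Nr).
\end{equation}
The condition on the diameter only rules out Dirac masses, which satisfy \eqref{eq:perfect} trivially and improve nothing. It is implicit in \cite[Theorem 1.1]{RS}, which is the following statement.

\begin{theorem}[Rossi and Shmerkin]\label{thm:main}
Let $1<q<\infty$, $N>1$ and $\gamma,\eta>0$. There exists $\eps=\eps(q,N,\gamma,\eta)>0$ such that
\[
D(\mu*\nu,q)>D(\mu,q)+\eps
\]
for every $(N,\gamma)$-uniformly perfect $\nu\in\PP(\R)$ and every $\mu\in\PP(\R)$ with $D(\mu,q)\le1-\eta$.
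\end{theorem}

The proof in \cite{RS} uses Shmerkin's inverse theorem for $L^q$ norms \cite{Shmerkin}. That theorem was inspired by Hochman's work on entropy \cite{Hochman}, and it depends on the asymmetric Balog--Szemer\'edi--Gowers theorem and on Bourgain's structure theory for small sumsets. The later extensions by Khalil \cite{Khalil}, Algom and Orponen \cite{AO}, and Orponen and Shmerkin \cite{OS} also go through inverse theorems. Elementary arguments were available in special cases with $q=2$. Mosquera and Shmerkin \cite{MS} treated homogeneous self-similar $\nu$ by Fourier analysis. Cladek and Tao \cite{CT} treated the case in which $\mu=\nu$ is Ahlfors regular, sharpening a theorem of Dyatlov and Zahl \cite{DZ}.

Our proof runs as follows. A uniformly perfect measure cannot concentrate near an arithmetic progression. Consequently, modulating a positive kernel of width $1/R$ by a frequency $|\xi|\ge R$ shrinks its convolution with $\nu$ by a factor $\lambda<1$ \emph{at every point}. Pointwise inequalities can be convolved with one another, so the gain becomes $\lambda^k$ for the $k$-th convolution power. By Plancherel's theorem, the integral of $|\wh\nu|^{2k}$ over $[-R,R]$ then barely grows when $R$ is doubled, and the theorem follows by interpolation.

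Some of these ideas have well-known precedents. Dominating an oscillatory operator by a positive one, with a gain, is the principle behind Dolgopyat's method \cite{Dolgopyat}, which Dyatlov and Jin \cite{DJ} adapted to regular sets. The use of an even exponent is that of the majorant property of Hardy and Littlewood \cite{HL}. As in \cite{MS}, the growth of dimension comes from the smallness of $\wh\nu$ at most frequencies. Such smallness, known as $L^2$-flattening, is deduced from dimension growth in \cite{Khalil,AO}; here we prove it first.

The introduction of \cite{RS} records as an open problem whether every Ahlfors regular measure of positive exponent on $\R$ is $L^p$-improving. Our pointwise inequality also gives a positive answer to this question.

\begin{theorem}\label{thm:improving}
Let $1<q<\infty$, $N>1$ and $\gamma>0$. There exists $p=p(q,N,\gamma)\in(1,q)$ such that convolution with any $(N,\gamma)$-uniformly perfect $\nu\in\PP(\R)$ is bounded from $L^p(\R)$ to $L^q(\R)$. In particular, Ahlfors regular measures of positive exponent in $\PP(\R)$ are $L^p$-improving.
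\end{theorem}

Section \ref{sec:prelim} contains two routine lemmas about arbitrary measures. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and obtain an exponential rate for repeated convolutions. Theorem \ref{thm:improving}, which is not needed for Theorem \ref{thm:main}, is proved in Section \ref{sec:improving}.

\section{Preliminaries}\label{sec:prelim}

We use the normalization $\wh\sigma(t)=\int e^{-2\pi itx}\,d\sigma(x)$. Constants denoted by $C$ may change from line to line, but never depend on the scale $R$ or $m$, nor on the function being convolved.

\subsection{Smoothing and discretization}

Let $\phi$ be the convolution of the Fej\'er kernel $(\sin(\pi x)/\pi x)^2$ with $\frac12e^{-|x|}$. It is a bounded positive probability density, and
\[
\wh\phi(t)=\frac{\max\{1-|t|,0\}}{1+4\pi^2t^2}\ge 1-|t|-\pi|t|\ge1-5|t|.
\]
Hence, for every integer $k\ge1$,
\begin{equation}\label{eq:hat}
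0\le\wh\phi\le\mathbf{1}_{[-1,1]},\qquad\text{and}\qquad \wh\phi(t)^{2k}\ge\tfrac12\quad\text{if }|t|\le\tfrac1{20k}.
\end{equation}
Put $\phi_R(x)=R\phi(Rx)$. The inequality $\phi(x)\le e^{|x-y|}\phi(y)$ is inherited from the factor $\frac12e^{-|x|}$, so
\begin{equation}\label{eq:slow}
\phi_R(x)\le e\,\phi_R(y)\quad\text{if }|x-y|\le1/R.
\end{equation}

\begin{lemma}\label{lem:discrete}
If $\mu,\nu\in\PP(\R)$ and $R=2^m$, then $(\mu*\nu)_m\le C\,\mu_m*\nu*\phi_R$.
\end{lemma}

\begin{proof}
Let $\sigma\in\PP(\R)$ and $x\in Q\in\DD_m$. By \eqref{eq:slow},
\begin{equation}\label{eq:discrete}
\sigma*\phi_R(x)\ge e^{-1}\phi_R(0)\sigma(Q)=e^{-1}\phi(0)\sigma_m(x).
\end{equation}
Since $\mu$ and $\mu_m$ give the same mass to each interval of $\DD_m$, \eqref{eq:slow} also yields $\mu*\phi_R\le e\,\mu_m*\phi_R$. Convolve this with $\nu$ and apply \eqref{eq:discrete} to $\sigma=\mu*\nu$.
\end{proof}

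\subsection{Fourier moments and the $L^q$ norm of convolutions}

Besides the theorems of Plancherel and H\"older, we need two classical facts \cite{Grafakos}. The Hausdorff--Young inequality states that $\|\wh g\|_{p'}\le\|g\|_p$ for $1\le p\le2$. The Riesz--Thorin theorem states that a linear operator of norm $M_i$ from $L^{p_i}$ to $L^{q_i}$, $i=0,1$, has norm at most $M_0^sM_1^{1-s}$ from $L^p$ to $L^q$ when $(\frac1p,\frac1q)=s(\frac1{p_0},\frac1{q_0})+(1-s)(\frac1{p_1},\frac1{q_1})$ and $0\le s\le1$.

\begin{lemma}\label{lem:interpolation}
Let $1<q<\infty$, $k\ge1$ and $\theta=1/(k\max\{1,q-1\})$. If $\sigma$ is a probability measure with $A=\int|\wh\sigma|^{2k}<\infty$, then every probability density $f\in L^q$ satisfies
\[
\|f*\sigma\|_q\le A^{\theta/q'}\|f\|_q^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\frac1{p_0}=\frac12+\frac1{2k}$. By Plancherel, H\"older and Hausdorff--Young,
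\[
\|g*\sigma\|_2\le\|\wh\sigma\|_{2k}\|\wh g\|_{p_0'}\le A^{1/(2k)}\|g\|_{p_0}.
\]
Interpolate this bound, with weight $s=2/\max\{q,q'\}$, against $\|g*\sigma\|_1\le\|g\|_1$ if $q\le2$ and against $\|g*\sigma\|_\infty\le\|g\|_\infty$ if $q>2$. Since $s/(2k)=\theta/q'$, we get
\[
\|f*\sigma\|_q\le A^{\theta/q'}\|f\|_p,\qquad\text{where }\frac1p=\frac1q+\frac\theta{q'}=\theta+\frac{1-\theta}q.
\]
Finally, $\|f\|_p\le\|f\|_1^\theta\|f\|_q^{1-\theta}$ by H\"older's inequality.
\end{proof}

\section{Growth of $L^q$ dimension under convolution}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

From now on $\nu\in\PP(\R)$ is $(N,\gamma)$-uniformly perfect, and $R_0=2/\diam\spt\nu$. An interval $J$ of length at most $1/R_0$ cannot contain $\spt\nu$. So if $J'$ is the concentric open interval of length $|J|/N$, then \eqref{eq:perfect} gives
\begin{equation}\label{eq:annulus}
\nu(J\setminus J')\ge(1-2^{-\gamma})\nu(J).
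\end{equation}
(If the balls in \eqref{eq:perfect} are taken to be closed, exhaust $J'$ by closed balls.) Define
\[
\lambda=1-e^{-1}(1-2^{-\gamma})\bigl(1-\cos(\pi/N)\bigr)\in(0,1),
\]
and write $\phi_{R,\xi}(x)=e^{2\pi i\xi x}\phi_R(x)$. The next lemma is the only place where uniform perfectness is used.

\begin{lemma}\label{lem:key}
If $|\xi|\ge R\ge R_0$, then $|\phi_{R,\xi}*\nu|\le\lambda\,\phi_R*\nu$ at every point of $\R$.
\end{lemma}

\begin{proof}
Fix $y\in\R$ and let $w(x)=\phi_R(y-x)$. For a suitable choice of $x_0\in\R$,
\[
|\phi_{R,\xi}*\nu(y)|=\Bigl|\int e^{-2\pi i\xi x}w(x)\,d\nu(x)\Bigr|=\int c\,w\,d\nu,\qquad c(x)=\cos\bigl(2\pi\xi(x-x_0)\bigr).
\]
Partition $\R$ into half-open intervals $J$ of length $1/|\xi|$ centred at the points of $x_0+\xi^{-1}\Z$. On $J\setminus J'$ we have $c\le\cos(\pi/N)$, and $\inf_Jw\ge e^{-1}\sup_Jw$ by \eqref{eq:slow}. Therefore \eqref{eq:annulus} gives
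\[
\int_J(1-c)\,w\,d\nu\ge\bigl(1-\cos(\pi/N)\bigr)(1-2^{-\gamma})\,\nu(J)\inf_Jw\ge(1-\lambda)\int_Jw\,d\nu.
\]
Summing over $J$, we obtain $\int c\,w\,d\nu\le\lambda\int w\,d\nu=\lambda\,\phi_R*\nu(y)$.
\end{proof}

We deduce a bound for the moments of $\wh\nu$ in terms of the exponents
\[
\kappa_k=\log(1+40k\lambda^{2k}).
\]
These depend only on $k,N,\gamma$, and they tend to $0$ as $k\to\infty$.

\begin{proposition}\label{prop:moments}
For every integer $k\ge1$ there is $C$ such that
\[
I(R):=\int_{-R}^R|\wh\nu(t)|^{2k}\,dt\le CR^{\kappa_k}\quad\text{for all }R\ge R_0.
\]
\end{proposition}

\begin{proof}
Let $|\xi|\ge R\ge R_0$. Convolving $k$ copies of the inequality in Lemma \ref{lem:key}, we get
\begin{equation}\label{eq:power}
\bigl|(\phi_{R,\xi}*\nu)^{*k}\bigr|\le\lambda^k(\phi_R*\nu)^{*k}.
\end{equation}
Square both sides, integrate, and apply Plancherel's theorem:
\[
\int\wh\phi\Bigl(\frac{t-\xi}R\Bigr)^{2k}|\wh\nu(t)|^{2k}\,dt\le\lambda^{2k}\int\wh\phi\Bigl(\frac tR\Bigr)^{2k}|\wh\nu(t)|^{2k}\,dt.
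\]
By \eqref{eq:hat}, it follows that the integral of $|\wh\nu|^{2k}$ over the interval with centre $\xi$ and length $R/(10k)$ is at most $2\lambda^{2k}I(R)$. The set $\{R\le|t|\le2R\}$ is a union of $20k$ such intervals, so
\[
I(2R)\le(1+40k\lambda^{2k})I(R)=2^{\kappa_k}I(R).
\]
The claim follows by iteration, since $I$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=k(N,\gamma,\eta)$ be the least positive integer with $\kappa_k<\eta/2$, and let $\theta=1/(k\max\{1,q-1\})$. Take $R=2^m\ge R_0$ and $\sigma=\nu*\phi_R$. By \eqref{eq:hat} and Proposition \ref{prop:moments}, $\int|\wh\sigma|^{2k}\le C2^{m\kappa_k}$. Lemmas \ref{lem:discrete} and \ref{lem:interpolation} now give
\[
\|(\mu*\nu)_m\|_q\le C\|\mu_m*\sigma\|_q\le C\,2^{m\kappa_k\theta/q'}\|\mu_m\|_q^{1-\theta}.
\]
In view of \eqref{eq:dim}, this implies
\[
1-D(\mu*\nu,q)\le\theta\kappa_k+(1-\theta)\bigl(1-D(\mu,q)\bigr).
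\]
Thus $D(\mu*\nu,q)-D(\mu,q)\ge\theta(1-D(\mu,q)-\kappa_k)>\theta\eta/2$, and we may take $\eps=\theta\eta/2$.
\end{proof}

\subsection{Repeated convolutions}

Let $D(\sigma,\infty)$ denote the supremum of those $s$ for which $\sup_{x,r}r^{-s}\sigma(B(x,r))$ is finite. It was shown in \cite{RS} that this quantity tends to $1$ along repeated convolutions of $(N,\gamma)$-uniformly perfect measures. Proposition \ref{prop:moments} shows that the convergence is exponentially fast.

\begin{corollary}
If $\sigma$ is a convolution of $2k$ measures, each of them $(N,\gamma)$-uniformly perfect, then $D(\sigma,\infty)\ge1-\kappa_k\ge1-60k\lambda^{2k}$.
\end{corollary}

\begin{proof}
Let $R=2^m$ be large. By \eqref{eq:discrete} and Fourier inversion, $\sigma_m\le C\int_{-R}^R|\wh\sigma|$. H\"older's inequality and Proposition \ref{prop:moments} bound this by $CR^{\kappa_k}$. Hence $\sigma(Q)\le C2^{-m(1-\kappa_k)}$ for all $Q\in\DD_m$.
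\end{proof}

\section{The $L^p$-improving property}\label{sec:improving}

To prove Theorem \ref{thm:improving} we must remove the loss $R^{\kappa_k}$, which came from adding up the dyadic frequency ranges one at a time. Following Christ's approach to Cantor--Lebesgue measures \cite{Christ}, we use Littlewood--Paley theory instead and bound an operator norm in terms of itself. Lemma \ref{lem:key} takes the place of self-similarity.

By the \emph{spectrum} of $f\in L^2$ we mean the support of $\wh f$. If it lies in $[-R,R]$, then $\|f\|_\infty\le(2R)^{1/2}\|f\|_2$, and so $\|f\|_4\le(2R)^{1/4}\|f\|_2$. Put
\[
\Omega_0=[-R_0,R_0],\qquad\Omega_j=\{t:2^{j-1}R_0\le|t|\le2^jR_0\}\quad(j\ge1).
\]
We only need the following easy case of the Littlewood--Paley inequality.

\begin{lemma}\label{lem:LP}
If $g_j\in L^2$ has spectrum in $\Omega_j$ for $0\le j\le n$, then
\[
\Bigl\|\sum_jg_j\Bigr\|_4^2\le12\sum_j\|g_j\|_4^2.
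\]
\end{lemma}

\begin{proof}
Let $F,G\in L^2$ have bounded spectra contained in $[-R,R]$ and $\{|t|\ge4R\}$ respectively, and put $a=\|F\|_4$, $b=\|G\|_4$. The function $|F|^2F$ has spectrum in $[-3R,3R]$, so it is orthogonal to $G$. Expanding $|F+G|^4$ and applying H\"older's inequality to the remaining terms,
\[
\|F+G\|_4^4\le a^4+6a^2b^2+4ab^3+b^4\le(a^2+4b^2)^2.
\]
By induction, the lemma holds with constant $4$ when $j$ runs over one residue class modulo $3$. Add the three classes and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:L4}
If $320k\lambda^k\le1$, then $\|f*\nu^{*k}\|_4\le C\|f\|_2$ for all $f\in L^2$.
\end{proposition}

\begin{proof}
Let $M(R)$ be the best constant in this inequality for functions with spectrum in $[-R,R]$. It is finite and non-decreasing in $R$.

Let $|\xi|\ge R\ge R_0$, and suppose first that $f$ has spectrum in the interval with centre $\xi$ and length $R/(10k)$. Dividing $\wh f(t)$ by $\wh\phi((t-\xi)/R)^k$ on this interval and using \eqref{eq:hat}, we can write $f=h*\phi_{R,\xi}^{*k}$ with $\|h\|_2\le2\|f\|_2$. By \eqref{eq:power},
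\[
|f*\nu^{*k}|\le\lambda^k\bigl(|h|*\phi_R^{*k}\bigr)*\nu^{*k}.
\]
The function $|h|*\phi_R^{*k}$ has spectrum in $[-R,R]$ and $L^2$ norm at most $2\|f\|_2$. Hence $\|f*\nu^{*k}\|_4\le2\lambda^kM(R)\|f\|_2$. If the spectrum of $f$ lies in $\{R\le|t|\le2R\}$, we split this set into $20k$ such intervals and obtain
\begin{equation}\label{eq:shell}
\|f*\nu^{*k}\|_4\le40k\lambda^kM(R)\|f\|_2\le\tfrac18M(R)\|f\|_2.
\end{equation}

Now let $R=2^nR_0$ and let $f$ have spectrum in $[-R,R]$. Write $f=\sum_{j=0}^nf_j$ with $\wh{f_j}=\wh f\,\mathbf{1}_{\Omega_j}$, so that $\sum_j\|f_j\|_2^2=\|f\|_2^2$. Apply Lemma \ref{lem:LP} to $g_j=f_j*\nu^{*k}$, using \eqref{eq:shell} at scale $2^{j-1}R_0$ for $j\ge1$. This yields
\[
M(R)\le4\max\{M(R_0),\tfrac18M(R)\}\le4M(R_0)+\tfrac12M(R).
\]
So $M(2^nR_0)\le8M(R_0)$ for all $n$, and the proposition follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:improving}]
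Fix $k=k(N,\gamma)$ as in Proposition \ref{prop:L4}. By duality and reflection, $\|f*\nu^{*k}\|_2\le C\|f\|_{4/3}$. For a set $E$ of finite measure, Plancherel's theorem and H\"older's inequality then give
\[
\|\mathbf{1}_E*\nu\|_2\le\|\mathbf{1}_E\|_2^{1-1/k}\|\mathbf{1}_E*\nu^{*k}\|_2^{1/k}\le C|E|^{\beta},\qquad\beta=\frac12+\frac1{4k}.
\]
Fix $p\in(1/\beta,2)$, and let $f\ge0$ with $\|f\|_p=1$. Then $\|\min\{f,1\}\|_2\le1$ and $|\{f>s\}|\le s^{-p}$. Since $f=\min\{f,1\}+\int_1^\infty\mathbf{1}_{\{f>s\}}\,ds$, we get
\[
\|f*\nu\|_2\le1+C\int_1^\infty s^{-p\beta}\,ds\le C.
\]
This proves the case $q=2$. The other values of $q$ follow by Riesz--Thorin interpolation with the trivial bounds on $L^1$ and $L^\infty$. Duality and reflection also show that convolution with $\nu$ maps $L^2$ to $L^{p'}$, so $\nu$ is $L^p$-improving.

It remains to recall, as in \cite[Lemma 4.1]{RS}, why Ahlfors regular measures are uniformly perfect. Suppose that $\alpha>0$ and $K^{-1}r^\alpha\le\nu(B(y,r))\le Kr^\alpha$ for $y\in\spt\nu$ and $0<r\le\diam\spt\nu$. If $y\in B(x,r)\cap\spt\nu$, then $B(x,r)\subset B(y,2r)$ and $B(y,(N-1)r)\subset B(x,Nr)$. So \eqref{eq:perfect} holds with $\gamma=1$ as soon as $((N-1)/2)^\alpha\ge2K^2$.
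\end{proof}

\begin{remark}
For fixed $q,N,\gamma$ and small $\eta$, the proof in Section \ref{sec:proof} gives a value of $\eps$ of order $\eta/\log(1/\eta)$. Theorem \ref{thm:improving} removes the logarithm. Indeed, define $\theta_0\in(0,1)$ by $1/p=\theta_0+(1-\theta_0)/q$. By Lemma \ref{lem:discrete}, $\|(\mu*\nu)_m\|_q\le C\|\mu_m\|_p\le C\|\mu_m\|_q^{1-\theta_0}$, and therefore
\[
D(\mu*\nu,q)-D(\mu,q)\ge\theta_0\bigl(1-D(\mu,q)\bigr).
\]
This is optimal up to the value of $\theta_0$, because $D(\mu*\nu,q)\le1$.
\end{remark}

\end{document}
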